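\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\ch{\mathrm{ch}}\def\id{\mathrm{id}}\def\pr{\mathrm{pr}}
\def\flip{\mathrm{flip}}\def\const{\mathrm{const}}
\def\Map{\mathcal{M}\mathrm{ap}}\def\scrZ{\mathscr{Z}}\def\cC{\mathcal{C}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Strict Refinements of the Chern-Dold Character]{Strict Refinements of the Chern-Dold Character: Componentwise Addition in Differential Cohomology}
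\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Upmeier refined the Chern-Dold character to a functor of cocycle categories under which loop composition corresponds to addition up to coherent correction cochains. We show that the corrections can be eliminated without changing the spectrum. There are fundamental cocycles that turn every little cubes operation, in any number of loop coordinates and in arbitrary families, into the sum of singular cocycles, and loop reversal into negation. As a result, Hopkins-Singer differential cocycles can be added and negated componentwise. Every coherent cocycle addition is isomorphic to this one.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a generalized cohomology theory and put $V^*=E^*(S^0)\otimes\R$. The Chern-Dold character \cite{Dold} is the stable natural transformation
\begin{equation}\label{classical}
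\ch\colon E^n(X)\longrightarrow H^n(X;V)=\prod_{i+j=n}H^i(X;V^j)
\end{equation}
that extends the map $E^*(S^0)\to V^*$. Fix a spectrum $(E_n,\varepsilon_n)$ for $E$ whose structure maps are adjoint to homeomorphisms $E_n\cong\Omega E_{n+1}$. A \emph{fundamental cocycle} is a singular cocycle $\iota_n\in Z^n(E_n;V)$ whose class induces \eqref{classical}.

Throughout, points of spaces are closed, as they are in weak Hausdorff spaces. No CW structures or conditions on base-points are assumed. Chains and cochains of pointed spaces are reduced, and a cochain is \emph{normalized} if it vanishes on degenerate simplices.\medskip

Maps $X\to E_n$ and homotopies form a groupoid $\Map(X,E_n)$ with two monoidal structures $\varobar,\varominus$, the two loop compositions of $\Omega^2E_{n+2}$. Upmeier \cite[Theorem~1]{U} proved that $f\mapsto f^*\iota_n$ underlies a natural $2$-monoidal functor
\begin{equation}\label{functor}
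\ch_X\colon\Map(X,E_n)\longrightarrow\scrZ^n(X)
\end{equation}
to the groupoid of singular cocycles. Thus $\ch_X(f\varobar g)$ and $\ch_X(f)+\ch_X(g)$ differ by the coboundary of a correction cochain, and the corrections are coherent up to further coboundaries.

We shall replace these isomorphisms by equalities, and do so for the entire infinite loop structure. Let $I=[0,1]$. A \emph{signed little $d$-cube} is a map $c\colon I^d\to I^d$ of the form $c(u)=(a_1u_1+b_1,\dots,a_du_d+b_d)$ with all $a_j\neq0$. Its sign is that of $a_1\cdots a_d$. Let $\cC_d^\pm(k)$ be the space of $k$-tuples of such cubes whose images have disjoint interiors. It acts on $E_n=\Omega^dE_{n+d}$ by
\[
\theta\colon\cC^\pm_d(k)\times E_n^k\longrightarrow E_n,
\]
where $\theta(c_1,\dots,c_k;x_1,\dots,x_k)$ equals $x_i\circ c_i^{-1}$ on $c_i(I^d)$ and the base-point elsewhere. Positive slopes give the little cubes operads $\cC_d$ and their union $\cC_\infty$ \cite{May}. Concatenation $\alpha_n\colon E_n\times E_n\to E_n$ and reversal $\nu_n\colon E_n\to E_n$ in the first loop coordinate are special cases of $\theta$.

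\begin{theorem}\label{main}
Every spectrum $(E_n,\varepsilon_n)$ has normalized fundamental cocycles $\iota_n$, $n\in\Z$, which satisfy $S^*\iota_{n+1}=\iota_n$ for the cone suspension $S$, and for which
\begin{equation}\label{strict}
\theta^*\iota_n=\sum_{i=1}^k\sgn(c_i)\,\pr_i^*\iota_n
\end{equation}
holds as an equation of cochains on $\cC^\pm_d(k)\times E_n^k$, for all $n$, $d$ and $k$. In particular, naturally in the pointed space $X$:
\begin{enumerate}
\item Pullback of $\iota_n$ is a strict morphism of $\sing(\cC_\infty)$-algebras
\[
\sing(E_n^X)\longrightarrow Z^n(\sing X\wedge\Delta^\bullet_+;V),
\]
where every operation acts on the target by addition.
\item The functor \eqref{functor} is strict $2$-monoidal.
\end{enumerate}
\end{theorem}

The suspension $S$ is defined in Section~\ref{sec:chains}, together with a complex of infinite chains. In Section~\ref{sec:fund} we use that complex to assign fundamental chains to the open subsets of a simplex, compatibly with cutting into components and with affine rescaling. Theorem~\ref{main} is deduced in Section~\ref{sec:proof}.\smallskip

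Section~\ref{sec:appl} contains the application to differential cohomology. The Hopkins-Singer group $\hat E^n(M)$ of a manifold \cite{HS} consists of equivalence classes of triples $(f,\omega,h)$. Here $f\colon M\to E_n$ is a map, $\omega\in\Omega^n(M;V)$ is a closed form, and $h$ is a smooth singular cochain with $\delta h=\omega-f^*\iota_n$. The addition of \cite[Theorem~2]{U} is
\begin{equation}\label{corrected}
(f_1,\omega_1,h_1)+(f_2,\omega_2,h_2)=\big(\alpha_n(f_1,f_2),\,\omega_1+\omega_2,\,h_1+h_2+(f_1,f_2)^*A_n\big)
\end{equation}
for a coherent cochain $A_n$ on $E_n\times E_n$. Negation involves a second such correction.

\begin{theorem}\label{appl}
For the cocycles of Theorem~\ref{main}, the formulas
\begin{equation}\label{componentwise}
\begin{aligned}
(f_1,\omega_1,h_1)+(f_2,\omega_2,h_2)&=(\alpha_n(f_1,f_2),\,\omega_1+\omega_2,\,h_1+h_2),\\
-(f,\omega,h)&=(\nu_nf,\,-\omega,\,-h)
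\end{aligned}
\end{equation}
make $\hat E^n(M)$ an abelian group. For any fundamental cocycle $\iota_n'$ and any coherent $A_n$ \textup(Definition~\ref{coherent}\textup), the group defined by \eqref{corrected} is naturally isomorphic to this one by a map $(f,\omega,h)\mapsto(f,\omega,h-f^*b)$ with $b\in C^{n-1}(E_n;V)$.
\end{theorem}

The closest earlier results are those of \cite{U} and its precursors \cite{Uprod,Ubicat}, all of which carry correction cochains. In \cite{Bunke,BG,BNV} the character is treated as a morphism in the $\infty$-category of spectra. That gives additivity up to coherent homotopies of all orders. It does not give \eqref{strict}, because the usual rectification of a coherent map first replaces $E_n$ and its loop compositions by a cofibrant algebra. Theorem~\ref{main} keeps the given spaces, the given operations and ordinary singular cochains. The comparison in Theorem~\ref{appl} also needs an argument, since a differential extension can carry inequivalent additions \cite{BS}.

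The cocycles $\iota_n$ depend on choices and are not claimed to be natural in $E$. Also, \cite{HS,U} relate consecutive fundamental cocycles by the slant product with $[S^1]$, whereas we use $S$. The two agree in cohomology, but we do not assert the slant product relation for our cochains. The choices of \cite{U} are covered by the second half of Theorem~\ref{appl}.

\section{Theory of Convergent Chains}\label{sec:chains}

A singular simplex of a pointed space $Y$ is \emph{trivial} if it is constant at the base-point $*$. The reduced chain group $C_q(Y)$ is free on the non-trivial $q$-simplices, and trivial simplices count as zero. The following suspension goes back to Kan \cite{Kan}.

\begin{definition}
The \emph{cone suspension} of $x\colon\Delta^q\to\Omega Y$ is the simplex
\[
Sx\colon\Delta^{q+1}\to Y,\qquad Sx\big((1-u)t,u\big)=x(t)(u)\qquad(t\in\Delta^q,\ u\in I).
\]
\end{definition}

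For $0\le i\le q$ we have
\begin{equation}\label{Sfaces}
d_iSx=Sd_ix,\qquad s_iSx=Ss_ix,\qquad d_{q+1}Sx=*,
\end{equation}
where for $q=0$ the first equation reads $d_0Sx=*$. Hence $S\colon C_*(\Omega Y)\to C_{*+1}(Y)$ is injective and commutes with $\partial$.

On homology, $S$ is the usual suspension. Indeed, for an unpointed space $Z$ the cone and the cross product with $[S^1]$ define two natural chain maps $C_*(Z_+)\to C_{*+1}(Z_+\wedge S^1)$. They agree in degree zero, so they are chain homotopic by acyclic models. Now take $Z=\Omega Y$ and evaluate loops. It follows that
\[
C_i(E)=\colim_n\big(C_{i+n}(E_n)\otimes\Q\big),
\]
the colimit being formed along $S$, computes the rational homology of the spectrum.

\begin{definition}
A \emph{convergent $q$-chain} in $Y$ is a countable formal sum $\sum n_\sigma\sigma$ of non-trivial $q$-simplices with integer coefficients, such that each neighborhood of $*$ contains all but finitely many of the $\sigma$ with $n_\sigma\ne0$. These chains form a group $C^\infty_q(Y)\supset C_q(Y)$.
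\end{definition}

For $y\neq*$ the set $Y\setminus\{y\}$ is a neighborhood of $*$, so only finitely many simplices of a convergent chain meet $y$. Therefore the boundary and the pushforward along a pointed map can be formed term by term, and $C^\infty_*$ is a functor to chain complexes. The map $S$ extends to convergent chains, since the loops in a given neighborhood of $*$ form a neighborhood of the constant loop.

\begin{example}\label{ex:open}
Let $O\subset\Delta^q$ be open and let $O^+$ be its one-point compactification, pointed at infinity. (If $O$ is compact, this adds an isolated point.) A chain in $O^+$ is convergent when each compact subset of $O$ meets only finitely many of its simplices. The collapse map $\sigma_O\colon\Delta^q\to O^+$ is a singular simplex. Write $d_iO\subset\Delta^{q-1}$ for the preimage of $O$ under the $i$-th face inclusion. We regard $(d_iO)^+$, and $W^+$ for any union $W$ of components of $O$, as subspaces of $O^+$. Then
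\[
\partial\sigma_O=\sum_i(-1)^i\sigma_{d_iO}.
\]

Call $p\in O$ \emph{interior} if $p\notin\partial\Delta^q$. Let $p$ be interior and let $z\in C_q^\infty(O^+)$ be such that no simplex of $\partial z$ meets $p$. The simplices of $z$ meeting $p$ define an element of $H_q(O^+,O^+\setminus\{p\})\cong\Z$, the \emph{degree} of $z$ at $p$. We choose the generator so that $\sigma_O$ has degree one.
\end{example}

We need two facts about convergent chains. Both are established in Appendix~\ref{appendix}.

\begin{proposition}\label{prop:degree}
Let $O\subset\Delta^q$ be open. A cycle in $C^\infty_q(O^+)$ of degree zero at all interior points is a boundary in $C_*^\infty(O^+)$.
\end{proposition}

\begin{proposition}\label{prop:stable}
If a finite cycle $z\in C_q(E_m)$ is a boundary in $C^\infty_*(E_m)$, then its image in $C_{q-m}(E)$ is a boundary.
\end{proposition}

Singular homology is known to behave badly where cells accumulate at a point \cite{BM}. Proposition~\ref{prop:stable} holds because the deloopings of $E_m$ leave room to carry out infinitely many homotopies side by side.

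\section{The Fundamental Chain of an Open Set}\label{sec:fund}

Let $0\le d\le q$ and $p=q-d$. Iterating $(t,u)\mapsto((1-u)t,u)$ gives a surjection $\Delta^p\times I^d\to\Delta^q$. It restricts to a homeomorphism
\begin{equation}\label{coordinates}
\Delta^p\times(0,1)^d\;\cong\;\Delta^q_d:=\{t_0+\dots+t_p>0,\ t_{p+1}>0,\dots,t_q>0\},
\end{equation}
which we use as coordinates $(t,u_1,\dots,u_d)$. The sets $\Delta^q=\Delta^q_0\supset\Delta^q_1\supset\dots\supset\Delta_q^q$ are open. For $x\colon\Delta^p\to\Omega^dY$, the simplex $S^dx$ is given on $\Delta^q_d$ by $(t,u)\mapsto x(t)(u)$, and it sends the complement to $*$.

\begin{definition}
A homeomorphism $g\colon O\to O'$ between non-empty open subsets of $\Delta^q$ is \emph{admissible} if, for some $d$, both sets lie in $\Delta^q_d$ and $g(t,u)=(t,u')$ with
\begin{equation}\label{triangular}
u'_j=a_j(t,u_1,\dots,u_{j-1})\,u_j+b_j(t,u_1,\dots,u_{j-1}),\qquad 1\le j\le d.
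\end{equation}
Here $a_j,b_j$ are continuous functions on the corresponding projection of $O$, and each $a_j$ is everywhere positive or everywhere negative. We put $\sgn(g)=\prod_j\sgn(a_j)$.
\end{definition}

The coefficients may depend on the earlier $u$'s because a loop coordinate of $E_n$ becomes a simplex coordinate after suspension to $E_{n+1}$. This lets us treat all $n$ at once.

\begin{lemma}\label{lem:admissible}
\textup{(i)} Admissible homeomorphisms form a groupoid on which $\sgn$ is multiplicative. Each automorphism group $\Aut(O)$ is finite, of order dividing $2^q$.

\textup{(ii)} An admissible $g\colon O\to O'$ restricts to admissible homeomorphisms of the same sign between components, and between $d_iO$ and $d_iO'$ unless both are empty.

\textup{(iii)} It preserves interior points and has local degree $\sgn(g)$ at each of them.
\end{lemma}

\begin{proof}
(i) Suppose $g$ has the form \eqref{triangular} and $d<q$. We have $\Delta^q_{d+1}=\Delta^p_1\times(0,1)^d$ and $g$ fixes $t$, so $O\subset\Delta^q_{d+1}$ if and only if $O'\subset\Delta^q_{d+1}$. In that case $g$ also has the form \eqref{triangular} for $d+1$, with the new first coordinate fixed and with the same sign. Thus the largest $d$ with $O\subset\Delta^q_d$ is the same for $O'$, and we may always use this $d$. For fixed $d$, homeomorphisms of the form \eqref{triangular} are closed under composition and inversion, and the signs of the $a_j$ multiply.

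We obtain a homomorphism $\Aut(O)\to\{\pm1\}^d$, and it suffices to show that it is injective. Let $g$ be in the kernel, and assume inductively that $g$ fixes $t,u_1,\dots,u_{j-1}$. Prescribe values of these coordinates that occur in $O$. The values that $u_j$ then takes on $O$ form a non-empty bounded open subset of $\R$. This subset is mapped onto itself by the increasing affine map $u_j\mapsto a_ju_j+b_j$. That map fixes its infimum and its supremum, so it is the identity. Hence $g=\id$.

(ii) The statement on components is clear. The $i$-th face of $\Delta^q$ misses $\Delta^q_d$ if $i>p$ or $p=0$. Otherwise it meets $\Delta^q_d$ in the product of the $i$-th face of $\Delta^p$ with $(0,1)^d$. This is $\Delta^{q-1}_d$ with its coordinates \eqref{coordinates}, and the claim follows because $g$ fixes $t$.

(iii) Interior points are preserved by (ii). Near such a point, deform the functions $a_j,b_j$ linearly to their values at that point. The maps \eqref{triangular} remain injective during the deformation, and the image of the point does not move. The final map is affine with determinant $\prod_ja_j$.
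\end{proof}

Put $N_q=2^{q(q+1)/2}$. Infinite sums will require bounded denominators, so we work in the subgroups $N_q^{-1}C_*^\infty\subset C_*^\infty\otimes\Q$.

\begin{proposition}\label{prop:lambda}
For all $q\ge0$ and all open $O\subset\Delta^q$ there are chains
\[
\lambda(O)\in N_q^{-1}C^\infty_q(O^+),\qquad P(O)\in N_q^{-1}C^\infty_{q+1}(O^+)
\]
such that
\begin{align}
\lambda(O)&=\sigma_O+\partial P(O)+\textstyle\sum_i(-1)^iP(d_iO),\label{la}\\
\lambda(O)&=\textstyle\sum_W\lambda(W),\quad\text{summed over the components $W$ of $O$,}\label{lb}\\
g_*\lambda(O)&=\sgn(g)\,\lambda(O')\quad\text{for all admissible $g\colon O\to O'$.}\label{lc}
\end{align}
\end{proposition}

\begin{proof}
For $q=0$ take $\lambda(O)=\sigma_O$ and $P(O)=0$. Let $q\geq1$ and suppose the chains have been constructed in lower dimensions. Call an element of $C_q^\infty(O^+)\otimes\Q$ \emph{fundamental} if its boundary is $\sum_i(-1)^i\lambda(d_iO)$ and it has degree one at all interior points. We make three observations.

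First, the chain
\[
\mu(O)=\sigma_O+\sum_i(-1)^iP(d_iO)\ \in\ N_{q-1}^{-1}C^\infty_q(O^+)
\]
is fundamental. The added terms meet no interior point, so the degrees are one. By \eqref{la} in dimension $q-1$,
\[
\partial\mu(O)=\sum_i(-1)^i\lambda(d_iO)-\sum_{i,j}(-1)^{i+j}P(d_jd_iO),
\]
and the double sum cancels by the simplicial identities.

Second, if $z$ is fundamental for $O$ and $g\colon O\to O'$ is admissible, then $\sgn(g)g_*z$ is fundamental for $O'$. The boundary is correct by Lemma~\ref{lem:admissible}(ii) and \eqref{lc} in dimension $q-1$. The degrees are correct by Lemma~\ref{lem:admissible}(iii).

Third, suppose given a fundamental chain $z_W\in N_q^{-1}C^\infty_q(W^+)$ for each component $W$ of $O$. There are countably many components. A compact subset of $O$ meets finitely many of them, each in a compact set. So $\sum_Wz_W$ lies in $N_q^{-1}C_q^\infty(O^+)$. It is fundamental by \eqref{lb} in dimension $q-1$, because the components of $d_iO$ are exactly those of the various $d_iW$.

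Now choose a representative $W_0$ in each isomorphism class of connected objects of the groupoid of Lemma~\ref{lem:admissible}. For $W$ isomorphic to $W_0$, define
\[
\lambda(W)=\frac1{|\Aut(W_0)|}\sum_{g\colon W_0\to W}\sgn(g)\,g_*\mu(W_0).
\]
This average of fundamental chains is fundamental, and its denominator divides $2^qN_{q-1}=N_q$. Reindexing the sum proves \eqref{lc} for connected sets. For general $O$ define $\lambda(O)$ by \eqref{lb}. It is fundamental by the third observation, and it satisfies \eqref{lc} by Lemma~\ref{lem:admissible}(ii).

Finally, $N_q(\lambda(O)-\mu(O))$ is an integral cycle of degree zero at all interior points. Proposition~\ref{prop:degree} provides $P(O)\in N_q^{-1}C^\infty_{q+1}(O^+)$ with $\partial P(O)=\lambda(O)-\mu(O)$. This is \eqref{la}.
\end{proof}

\section{The Strict Chern-Dold Transformation}

\subsection{Additivity Defects}
Let $Y$ be a pointed space. The \emph{defect} of a singular $p$-simplex $(c_1,\dots,c_k;x_1,\dots,x_k)$ of $\cC^\pm_d(k)\times(\Omega^dY)^k$ is the chain
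\begin{equation}\label{defect}
\theta(c_1,\dots,c_k;x_1,\dots,x_k)-\sum_i\sgn(c_i)\,x_i\ \in\ C_p(\Omega^dY).
\end{equation}
Equation \eqref{strict} says that $\iota_n$ vanishes on all defects. A loop may decompose in many ways, so there are many linear relations among defects and their boundaries. The next lemma controls all of them. Let $R_q(Y)\subset C_q(Y)$ be generated by the images under $S^d$ of the defects \eqref{defect}, for all $k$ and all $p+d=q$.

\begin{lemma}\label{lem:defects}
If $z\in R_q(Y)$ is a cycle, then $N_qz$ is a boundary in $C_*^\infty(Y)$.
\end{lemma}

\begin{proof}
For a simplex $y\colon\Delta^q\to Y$, the set $O(y)=y^{-1}(Y\setminus\{*\})$ is open. We have $y=y^+\circ\sigma_{O(y)}$ for a pointed map $y^+\colon O(y)^+\to Y$. This map is continuous because a closed set missing $*$ has compact preimage under $y$. Define homomorphisms from $C_*(Y)$ to $C^\infty_*(Y)\otimes\Q$ by
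\[
\Lambda(y)=y^+_*\lambda(O(y)),\qquad P(y)=y^+_*P(O(y)).
\]
Since $O(d_iy)=d_iO(y)$, equation \eqref{la} gives
\begin{equation}\label{homotopy}
\Lambda=\id+\partial P+P\partial.
\end{equation}

We claim that $\Lambda$ vanishes on $R_q(Y)$. For a defect \eqref{defect}, put
\[
y=S^d\theta(c_1,\dots,c_k;x_1,\dots,x_k),\qquad y_i=S^dx_i.
\]
The maps $g_i(t,u)=(t,c_i(t)(u))$ are open embeddings of $\Delta^q_d$ into itself with disjoint images. By the definition of $\theta$, the set $O(y)$ is the disjoint union of the open sets $g_iO(y_i)$, and $y\circ g_i=y_i$ on $O(y_i)$. Whenever $O(y_i)$ is non-empty, $g_i\colon O(y_i)\to g_iO(y_i)$ is admissible of sign $\sgn(c_i)$. So \eqref{lb} and \eqref{lc} yield
\[
\Lambda(y)=\sum_iy^+_*\lambda(g_iO(y_i))=\sum_i\sgn(c_i)\,y_*^+(g_i)_*\lambda(O(y_i))=\sum_i\sgn(c_i)\,\Lambda(y_i).
\]
This proves the claim. For a cycle $z\in R_q(Y)$, equation \eqref{homotopy} now reads $z=-\partial P(z)$, and $N_qP(z)$ is integral.
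\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:proof}
We first construct the cocycles, then normalize them, and then derive (i) and (ii).

\begin{lemma}\label{lem:existence}
There are fundamental cocycles satisfying \eqref{strict} and $S^*\iota_{n+1}=\iota_n$.
\end{lemma}

\begin{proof}
Let $Z_i\subset C_i(E)$ be the subspace of cycles. By universal coefficients, the class of the character in $H^n(E_n;V)$ amounts to $\Q$-linear maps $H_{i+n}(E_n;\Q)\to V^{-i}$. The character is stable, so these commute with $S$. They define maps $\chi_i\colon Z_i\to V^{-i}$ that vanish on boundaries.

Let $R_i\subset C_i(E)$ be spanned by the defects of dimension $i+n$ on $E_n=\Omega^dE_{n+d}$, for all $n,d,k$. We show that $\chi_i$ vanishes on $Z_i\cap R_i$. An element $z$ of this intersection is a combination of finitely many defects, and after scaling we may assume that the coefficients are integers. Choose $m$ at least as large as all the numbers $n+d$ involved. Replacing each cube $c$ by $c\times\id$ does not change the operation on $E_n$, so we may assume that $n+d=m$ for each of these defects. Then $z$ comes from $R_{i+m}(E_m)$, and it is a cycle there since $S$ is injective. By Lemma~\ref{lem:defects} and Proposition~\ref{prop:stable}, $z$ is a boundary in $C_*(E)$. Hence $\chi_i(z)=0$.

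We may therefore extend $\chi_i$ to $Z_i+R_i$ by zero on $R_i$, and then to a linear map $C_i(E)\to V^{-i}$. The restrictions of these maps to the groups $C_{i+n}(E_n)$ are the components of a cochain $\iota_n\in C^n(E_n;V)$. It vanishes on boundaries and on defects, and it agrees with the character on cycles. The equation $S^*\iota_{n+1}=\iota_n$ holds by construction.
\end{proof}

\begin{lemma}
The cocycles in Lemma~\ref{lem:existence} can be chosen normalized.
\end{lemma}

\begin{proof}
On the $q$-simplices of a simplicial abelian group consider
\[
\Pi_q=(1-s_0d_1)(1-s_1d_2)\cdots(1-s_{q-1}d_q).
\]
This is the projection onto $\bigcap_{i\ge1}\ker d_i$ along the degenerate chains. It is a natural chain map inducing the identity on homology \cite[Section~8.3]{Weibel}. So $\iota_n\circ\Pi$ is a normalized fundamental cocycle. Equation \eqref{strict} persists because $\theta_*-\sum_i\sgn(c_i)(\pr_i)_*$ is a simplicial homomorphism and hence commutes with $\Pi$. By \eqref{Sfaces} we have $\Pi_{q+1}S=S\Pi_q$, so compatibility with $S$ persists as well.
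\end{proof}

A $q$-simplex of $\sing(E_n^X)$ determines a simplicial map $\sing X\wedge\Delta^q_+\to\sing E_n$, and the map in (i) pulls $\iota_n$ back along it. Given $q$-simplices $c$ of $\cC_d(k)$ and $f_1,\dots,f_k$ of $E_n^X$, pull \eqref{strict} back along $(c,f_1,\dots,f_k)$. The result is
\begin{equation}\label{pulled}
\theta(c;f_1,\dots,f_k)^*\iota_n=f_1^*\iota_n+\dots+f_k^*\iota_n,
\end{equation}
which is (i).

For (ii) we recall the functor \eqref{functor} and fix signs. The objects of $\scrZ^n(X)$ are the elements of $Z^n(X;V)$. A morphism $z\to z'$ is a cochain $v$ with $\delta v=z'-z$, taken modulo coboundaries. Composition and both monoidal structures are addition. Let $\int_I$ denote evaluation of cochains of $I\times X$ on the standard prisms $[I]\times\sigma$, so that
\begin{equation}\label{stokes}
\delta\int_Iv+\int_I\delta v=v|_{1\times X}-v|_{0\times X}.
\end{equation}
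Then $\ch_X(f)=f^*\iota_n$ on maps and $\ch_X(H)=\int_IH^*\iota_n$ on homotopies.

By \eqref{pulled}, $\ch_X$ takes $\varobar$ and $\varominus$ to $+$, on objects and on morphisms. It takes the constant map to $0$. The interchange is the identity in both categories. Each associativity or unit constraint of $\Map(X,E_n)$ is a homotopy $H=\theta(\gamma;f_1,\dots,f_k)$ for a path $\gamma$ in $\cC_2(k)$. For every homotopy of this form, \eqref{strict} gives
\begin{equation}\label{paths}
H^*\iota_n=\pr_X^*\sum_if_i^*\iota_n,\qquad\text{and hence}\qquad\int_IH^*\iota_n=0.
\end{equation}
The second equation holds because $\pr_X$ maps a prism to degenerate simplices. So all constraints are sent to identities, and $\ch_X$ is strict $2$-monoidal.\qed

\begin{remark*}
The method also applies to arbitrary coefficient groups $G$. If only positive slopes are allowed, the groups $\Aut(O)$ are trivial, so $\Lambda$ and $P$ are integral. Suppose $Y$ has a non-degenerate base-point, and choose a pointed map $\rho\simeq\id_Y$ that is constant near $*$. Then $\rho_*$ takes convergent chains to finite ones. By \eqref{homotopy}, $\rho_*\Lambda$ is an endomorphism of $C_*(Y)$ homotopic to the identity, and it vanishes on $R_*(Y)$. Hence every class in $H^m(Y;G)$ has a representative $v$ such that $(S^*)^dv$ is strictly additive under the action of $\cC_d$ on $\Omega^dY$, for all $d$.
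\end{remark*}

\section{Application to Differential Cohomology}\label{sec:appl}

Fix $n$. Write $\alpha=\alpha_n$ and $\nu=\nu_n$, and let $\iota=\iota_n$ be as in Theorem~\ref{main}. The standard homotopies
\[
H_a\colon\alpha(\alpha\times1)\simeq\alpha(1\times\alpha),\qquad
H_s\colon\alpha\circ\flip\simeq\alpha,\qquad
H_r\colon\alpha(\id,\const)\simeq\id
\]
come from paths in $\cC_2(3)$, $\cC_2(2)$ and $\cC_2(1)$. For a cochain $b$ on $E_n$ put
\[
Db=\pr_1^*b+\pr_2^*b-\alpha^*b,
\]
and let $\equiv$ denote equality modulo coboundaries. The conditions below are the ones obtained in \cite[Section~5]{U}.

\begin{definition}\label{coherent}
Let $\iota'$ be a fundamental cocycle on $E_n$. A reduced cochain $A\in C^{n-1}(E_n\times E_n;V)$ is \emph{coherent} for $\iota'$ if $\delta A=D\iota'$ and
\begin{align*}
\pr_{12}^*A+(\alpha\times1)^*A-\pr_{23}^*A-(1\times\alpha)^*A&\equiv\textstyle\int_IH_a^*\iota',\\
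\flip^*A-A&\equiv\textstyle\int_IH_s^*\iota',\\
(\id,\const)^*A&\equiv\textstyle\int_IH_r^*\iota'.
\end{align*}
\end{definition}

By \eqref{strict} and \eqref{paths}, $A=0$ is coherent for $\iota$. Up to a change of fundamental cocycle, it is the only solution.

\begin{theorem}\label{unique}
If $A$ is coherent for $\iota'$, there is a reduced cochain $b\in C^{n-1}(E_n;V)$ with $\iota'+\delta b=\iota$ and $A+Db\equiv0$.
\end{theorem}

\begin{proof}
For any reduced $b$, the cochain $A+Db$ is coherent for $\iota'+\delta b$. Indeed, in the condition belonging to a homotopy $H\colon H_0\simeq H_1$, the left side changes by $H_1^*b-H_0^*b$. By \eqref{stokes}, so does the right side modulo coboundaries. Since $\iota'$ and $\iota$ are cohomologous, we may thus assume $\iota'=\iota$. Then $A$ is a cocycle and the three right sides vanish. We must find a reduced cocycle $b$ with $A+Db\equiv0$.

We use the classical correspondence between symmetric $2$-cocycles and commutative extensions \cite{Harrison}. Let $B$ be the unreduced real homology of $E_n$, with its Pontryagin product and its augmentation $\epsilon\colon B\to\R$. Put $U_i=V^{n-1-i}$ for $i\ge0$. By the K\"unneth theorem, the class of $A$ is a degree-preserving linear map $a\colon B\otimes B\to U$. The three conditions become
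\begin{gather*}
a(x,y)\epsilon(z)+a(xy,z)=\epsilon(x)a(y,z)+a(x,yz),\\
a(x,y)=(-1)^{|x||y|}a(y,x),\qquad a(x,1)=0.
\end{gather*}
They say that the product
\[
(x,v)(y,w)=\big(xy,\ \epsilon(x)w+\epsilon(y)v+a(x,y)\big)
\]
makes $B\oplus U$ a graded commutative algebra with unit $(1,0)$.

By the Milnor-Moore theorem \cite[Appendix]{MM}, applied to the base-point component, $B$ is the tensor product of the group algebra $\R[\pi_0E_n]$ with the free graded commutative algebra on $\pi_{>0}(E_n)\otimes\R$. The projection $B\oplus U\to B$ has a multiplicative section over the second factor, obtained by lifting generators. For the first factor, the preimage of $\pi_0E_n$ in $B_0\oplus U_0$ is an abelian group under multiplication. It is an extension of $\pi_0E_n$ by the divisible group $U_0$, so it splits. Together these give an algebra section $x\mapsto(x,e(x))$ on $B$. This means $e(1)=0$ and
\[
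e(xy)=\epsilon(x)e(y)+\epsilon(y)e(x)+a(x,y).
\]
Thus $e$ is a reduced class in $H^{n-1}(E_n;V)$ with $[A]+De=0$, and we take for $b$ any representative.
\end{proof}

\subsection{Proof of Theorem~\ref{appl}}
Two differential cocycles are equivalent if they are the two ends of a differential cocycle on $I\times M$ whose form is pulled back from $M$. By \eqref{strict} we have $D\iota=0$ and $\nu^*\iota=-\iota$. So the right sides of \eqref{componentwise} are differential cocycles. The same formulas on $I\times M$ show that the operations respect equivalence.

Suppose a homotopy $H\colon f_0\simeq f_1$ satisfies $H^*\iota=\pr_M^*f_0^*\iota$. Then $(H,\pr_M^*\omega,\pr_M^*h)$ is an equivalence $(f_0,\omega,h)\sim(f_1,\omega,h)$. By \eqref{paths} this applies to the homotopies induced by $H_a$, $H_s$ and $H_r$. Hence addition is associative and commutative on classes, with unit $(\const,0,0)$. It also applies to the contraction
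\[
K(t,x)(u)=x\big(\min(2u,\,2-2u,\,1-t)\big)
\]
of $\alpha(\id,\nu)$, because $\nu\circ K=K$ forces $K^*\iota=-K^*\iota$, so that $K^*\iota=0$. Therefore the second formula in \eqref{componentwise} gives inverses.

Now let $A$ be coherent for $\iota'$ and take $b$ from Theorem~\ref{unique}. The map $(f,\omega,h)\mapsto(f,\omega,h-f^*b)$ is a natural bijection from differential cocycles for $\iota'$ to differential cocycles for $\iota$. It therefore induces a bijection on classes. The image of the sum \eqref{corrected} has third component
\[
(h_1-f_1^*b)+(h_2-f_2^*b)+(f_1,f_2)^*(A+Db),
\]
and the last term is a coboundary. Adding a coboundary $\delta v$ to $h$ does not change the class of $(f,\omega,h)$. To see this, extend $v$ from $1\times M$ by zero to a cochain $\tilde v$ on $I\times M$, and use $(f\circ\pr_M,\pr_M^*\omega,\pr_M^*h+\delta\tilde v)$. So the bijection is additive.\qed

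\appendix
\section{}\label{appendix}

\subsection{Proof of Proposition~\ref{prop:degree}}
We use the following case of \cite[Theorem~VI.7.8]{Bredon}. For closed $F\subset\R^q$, the group $H_j(\R^q,\R^q\setminus F)$ vanishes for $j>q$. For $j=q$, local degrees identify it with the group of locally constant functions $F\to\Z$ of compact support.

Embed $\Delta^q$ affinely in $\R^q$ and let $r\colon\R^q\to\Delta^q$ be the nearest-point retraction. Let $K\subset O$ be compact. Excision and the linear homotopy from $\id$ to $r$ give
\[
H_j(O^+,O^+\setminus K)\cong H_j(\Delta^q,\Delta^q\setminus K)\cong H_j(\R^q,\R^q\setminus r^{-1}K).
\]
This group vanishes for $j>q$. Every point of $r^{-1}K$ outside the interior of $\Delta^q$ lies on a ray contained in $r^{-1}K$, and a locally constant function of compact support vanishes on that ray. Hence a class of dimension $q$ is determined by its degrees at the points of $K\setminus\partial\Delta^q$.

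Choose compact sets $K_1\subset K_2\subset\cdots$ in $O$ such that each compact subset of $O$ lies in one of them. The complex $C_*(O^+,O^+\setminus K_l)$ is free on the simplices that meet $K_l$. Therefore
\[
C^\infty_*(O^+)=\lim_l\,C_*(O^+,O^+\setminus K_l),
\]
and the maps in this tower are surjective. In the Milnor exact sequence \cite[Theorem~3.5.8]{Weibel} the term $\lim^1H_{q+1}$ vanishes. So $H_q(C_*^\infty(O^+))\cong\lim_lH_q(O^+,O^+\setminus K_l)$, and the proposition follows.\qed

\subsection{Proof of Proposition~\ref{prop:stable}}
For a pointed compact Hausdorff space $X$ put
\[
h_i(X)=\colim_k\pi_{i+k}(X\wedge S^k).
\]
Any pointed map and its reduced mapping cone give a natural long exact sequence of these groups, with no condition on base-points \cite[Theorem~7.4(vi)]{MMSS}. In particular, a pointed cofibration $X'\subset X$ gives a long exact sequence for $X'$, $X$ and $X/X'$. We also use two theorems of Serre \cite{Serre}: the stable stems $\pi_i^s$ are finite for $i\ne0$, and the Hurewicz map $\pi_i(E)\otimes\Q\to H_i(C_*(E))$ is an isomorphism.

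The case $i=0$ of the next lemma follows from Eda and Kawamura's computation for Hawaiian earrings \cite{EK}. The proof is by infinite concatenation, a standard device in that subject.

\begin{lemma}\label{lem:earring}
For a countable discrete set $J$, the projections $J^+\to S^0$ induce an isomorphism $h_i(J^+)\cong\prod_J\pi_i^s$.
\end{lemma}

\begin{proof}
By compactness, $J^+\wedge S^k$ is the subspace of $\prod_JS^k$ consisting of the points with at most one coordinate different from $*$. So a map to $J^+\wedge S^k$ is the same as a family of maps $f_j$ to $S^k$ for which the sets $\{f_j\ne*\}$ are disjoint. Choose disjoint open intervals $I_j\subset S^1\setminus\{*\}$ and maps $p_j\colon S^1\to S^1$ of degree one that equal $*$ outside $I_j$. Take $k\ge|i|+2$, so that $\pi_{i+k}(S^k)=\pi_i^s$.

For arbitrary pointed maps $f_j\colon S^{i+k}\to S^k$, the family $(f_j\wedge p_j)$ is disjoint in this sense. This proves surjectivity. An element of the kernel is represented, for some such $k$, by a disjoint family $(f_j)$ of null-homotopic maps. Pointed homotopies $\id\simeq p_j$ deform $(f_j\wedge\id)$ to $(f_j\wedge p_j)$, and the family stays disjoint because $(f_j)$ is. Null-homotopies of the $f_j$ then contract $(f_j\wedge p_j)$, and the family stays disjoint because $(p_j)$ is.
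\end{proof}

Let $z=\partial w$ with $w\in C^\infty_{q+1}(E_m)$. We are free to suspend $z$, to multiply it by a positive integer, and to add finite boundaries. By the rational Hurewicz isomorphism we may therefore assume that $q\geq1$ and that $z$ is a single non-trivial simplex $f\colon(\Delta^q,\partial\Delta^q)\to(E_m,*)$. It suffices to prove that $[f]\in\pi_q(E_m)$ has finite order.

For $0\le j\le q+1$, let $J_j$ be the set of non-trivial $j$-simplices that occur in $w$ or are iterated faces of simplices of $w$. Each neighborhood of $*$ contains all but finitely many of them. In particular, each is a face of only finitely many others. Identify the point at infinity of $J_j^+$ with the trivial simplex. The face maps $J_j^+\to J_{j-1}^+$ are then continuous, and so are the evaluation maps $J_j^+\wedge\Delta^j_+\to E_m$. Starting from $X_{-1}=*$, use the face maps to form the compact Hausdorff spaces
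\[
X_j=X_{j-1}\cup_{J_j^+\wedge\partial\Delta^j_+}\big(J_j^+\wedge\Delta^j_+\big),\qquad X=X_{q+1}.
\]
Each inclusion $X_{j-1}\subset X_j$ is a pointed cofibration with quotient $J_j^+\wedge S^j$. Evaluation is a pointed map $X\to E_m$. Together with the structure maps it induces a homomorphism
\begin{equation}\label{evaluation}
h_q(X)\longrightarrow\colim_k\pi_{q+k}(E_{m+k})=\pi_q(E_m).
\end{equation}
The cell $f\in J_q$ has trivial faces. It defines an element $\varphi\in h_q(X_q)$ whose image in $h_q(X)$ is sent to $[f]$ by \eqref{evaluation}.

By Lemma~\ref{lem:earring}, $h_j(X_j/X_{j-1})=\Z^{J_j}$. For $i\neq j$ the group $h_i(X_j/X_{j-1})$ is a product of copies of one finite group, so it is torsion. By induction over the filtration, $h_q(X_{q-1})$ is torsion. Hence
\[
\kappa\colon h_q(X_q)\longrightarrow h_q(X_q/X_{q-1})=\Z^{J_q}
\]
has torsion kernel. Clearly $\kappa(\varphi)=f$.

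Let $\beta\colon\Z^{J_{q+1}}=h_{q+1}(X/X_q)\to h_q(X_q)$ be the connecting homomorphism. We claim that $\kappa\beta$ is the simplicial boundary, up to an overall sign. Fix $\tau\in J_q$. The open cell $\tau$ and the finitely many open $(q+1)$-cells having $\tau$ as a face have compact complement in $X$. Collapsing this complement gives a filtration-preserving map to a finite CW complex. By naturality, the $\tau$-component of $\kappa\beta$ is computed by the cellular boundary of that complex, which proves the claim.

Regard $w$ as an element of $\Z^{J_{q+1}}$. Then $\kappa\beta(w)=\pm\partial w=\pm f$, so $\varphi\mp\beta(w)$ has finite order. By exactness, $\beta(w)$ maps to zero in $h_q(X)$. Thus the image of $\varphi$ in $h_q(X)$ has finite order, and by \eqref{evaluation} so does $[f]$.\qed

\end{document}
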